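\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{\bf The exact range of bifurcation into spectral gaps\\ for strongly indefinite Choquard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
\small {\bf Abstract:} We study the equation
\[
-\Delta u+V(x)u=(I_\alpha*|u|^p)|u|^{p-2}u+\lambda u,\qquad u\in H^1(\R^N),
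\]
with $N\ge3$, $\frac{N+\alpha}{N}<p<\frac{N+\alpha}{N-2}$, $V$ periodic and $\lambda$ in a spectral gap $(a,b)$. Luo, Ruf and Tarsi showed that $b$ is a bifurcation point if $p<1+\frac{2+\alpha}{N}$. We give a necessary and sufficient condition for bifurcation, valid for every potential, and show that it makes infinitely many geometrically distinct solutions bifurcate together. If the band function has a minimum of order $2m$ at the edge, the condition is $p<1+\frac{2m+\alpha}{N}$, and we find the exact rates. For generic $V$ the known range is therefore optimal, and we also identify the leading coefficients. When $N=3$ that range is optimal if and only if the edge is nondegenerate. In every dimension $N\ge3$ there is a smooth potential for which bifurcation occurs for all $\alpha$ and all $p$.
\end{minipage}
\end{center}

\section{Introduction}

This paper determines when solutions of the periodic Choquard equation
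\begin{equation}\label{eq}
-\Delta u+V(x)u=(I_\alpha*|u|^p)|u|^{p-2}u+\lambda u,\qquad u\in H^1(\R^N),
\end{equation}
bifurcate from the upper edge of a spectral gap. Here $N\ge3$, $u$ is real, and $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ is the Riesz potential of order $\alpha\in(0,N)$. The exponent $p$ is always \emph{admissible}, that is, $\frac{N+\alpha}{N}<p<\frac{N+\alpha}{N-2}$. The case $N=3$, $\alpha=p=2$ is the Choquard--Pekar model; see the survey \cite{MS}. We assume throughout:
\begin{itemize}
\item[$(V_1)$] $V\in L^\infty(\R^N)$ is real and $\Z^N$-periodic;
\item[$(V_2)$] $(a,b)$ is a bounded component of $\R\setminus\sigma(L)$, where $L=-\Delta+V$, and $a<0<b$.
\end{itemize}
By solutions we mean critical points in $H^1(\R^N)$, whose norm we denote by $\|\cdot\|$, of
\[
\Phi_\lambda=\frac12Q_\lambda-\frac1{2p}J,\qquad Q_\lambda(u)=\int|\nabla u|^2+(V-\lambda)u^2,\qquad J(u)=\int(I_\alpha*|u|^p)|u|^p .
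\]

For the \emph{local} nonlinearity $|u|^\sigma u$, Heinz, K\"upper and Stuart \cite{HKS} obtained bifurcation from $b$ when $\sigma<4/N$; see also \cite{S,T}, and \cite{KS} for necessary conditions. Ilan and Weinstein \cite{IW} described solutions near a nondegenerate edge by means of a homogenized equation.

In the \emph{nonlocal} case, solutions in a gap were found by Buffoni, Jeanjean and Stuart \cite{BJS} and by Ackermann \cite{A1}, and ground states by Qin, R\u{a}dulescu and Tang \cite{QRT}. Bifurcation was studied by Luo, Ruf and Tarsi \cite{LRT}. For continuous $V$ they obtained infinitely many solutions for each $\lambda\in(a,b)$. For the solution $u_\lambda$ coming from the linking theorem they proved that, as $\lambda\to b^-$,
\begin{equation}\label{old}
\Phi_\lambda(u_\lambda)=O\Big((b-\lambda)^{\frac{2p-Np+N+\alpha}{2p-2}}\Big),\qquad
\|u_\lambda\|=O\Big((b-\lambda)^{\frac{2-Np+N+\alpha}{4p-4}}\Big),
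\end{equation}
the second estimate for $p<p_1$. Here and below
\[
p_m:=1+\frac{2m+\alpha}{N}.
\]
Thus $p<p_1$ is sufficient for bifurcation. We decide whether it is necessary, and whether the rates \eqref{old} are attained.

\begin{definition}
Two solutions are geometrically distinct if they are not $\Z^N$-translates of each other. The edge $b$ is a gap-bifurcation point if there are $\lambda_n\to b^-$ and nontrivial solutions $u_n$ of \eqref{eq}, with $\lambda=\lambda_n$, such that $\|u_n\|\to0$.
\end{definition}

Let $c_\lambda$ be the infimum of $\Phi_\lambda$ over the nontrivial solutions, and put
\[
\cK_\lambda=\{u\ne0:\ \Phi_\lambda'(u)=0,\ \Phi_\lambda(u)\le3c_\lambda\}.
\]
Our first result shows that there are infinitely many solutions already at low energy.

\begin{theorem}\label{th1}
For every $\lambda\in(a,b)$ the level $c_\lambda$ is positive and attained, and $\cK_\lambda$ contains infinitely many geometrically distinct solutions.
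\end{theorem}

Write $H^1(\R^N)=E^-\oplus E^+$ according to the parts of $\sigma(L)$ below and above the gap. The next theorem characterizes bifurcation with no further hypothesis on $V$.

\begin{theorem}\label{th2}
The following are equivalent.
\begin{itemize}
\item[$(a)$] $b$ is a gap-bifurcation point.
\item[$(b)$] There is no constant $C$ such that
\begin{equation}\label{GN}
J(w)\le C\,Q_b(w)\,\|w\|^{2p-2}\qquad\text{for all }w\in E^+ .
\end{equation}
\item[$(c)$] $\sup\{\|u\|:u\in\cK_{\lambda_n}\}\to0$ for some sequence $\lambda_n\to b^-$.
\end{itemize}
For fixed $V$ and $\alpha$, the exponents $p$ with these properties form an interval containing $(\frac{N+\alpha}N,p_1)$. If $p<p_1$, then $(c)$ holds for every sequence $\lambda_n\to b^-$.
\end{theorem}

To compute this interval we use the Bloch operators $L(k)=(-i\nabla+k)^2+V$ on $\T^N=\R^N/\Z^N$. Their eigenvalues $\cE_1(k)\le\cE_2(k)\le\cdots$ are even and $2\pi\Z^N$-periodic in $k$. Let $\cE=\cE_\nu$ be the first band function above the gap, so that $\min\cE=b$, and let $\cM=\{k:\cE(k)=b\}$.

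\begin{definition}
The edge $b$ has order $m\in\mathbb N$ if $\cM$ is finite modulo $2\pi\Z^N$ and $\cE(k)-b\asymp\operatorname{dist}(k,\cM)^{2m}$. It is nondegenerate if it has order $1$, and degenerate otherwise. It is simple if $b$ is a simple eigenvalue of $L(k)$ for all $k\in\cM$.
\end{definition}

\begin{theorem}\label{th3}
Let $b$ have order $m$, and put $\theta=\frac{2mp-Np+N+\alpha}{2m(p-1)}$.
\begin{itemize}
\item[$(i)$] $b$ is a gap-bifurcation point if and only if $p<p_m$.
\item[$(ii)$] For every admissible $p$, uniformly for $u\in\cK_\lambda$ as $\lambda\to b^-$,
\[
\Phi_\lambda(u)\asymp(b-\lambda)^\theta,\qquad\|u\|\asymp(b-\lambda)^{(\theta-1)/2}.
\]
\item[$(iii)$] If $m=1$ and $b$ is simple, then all least energy solutions $u_\lambda$ satisfy
\[
\Phi_\lambda(u_\lambda)\sim c_*(b-\lambda)^\theta,\qquad\int u_\lambda^2\sim2\theta c_*(b-\lambda)^{\theta-1},
\]
where $c_*=\frac{p-1}{2p}S_*^{p/(p-1)}$ and $S_*>0$ is the homogenized constant \eqref{Sstar}.
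\end{itemize}
\end{theorem}

For $m=1$ the exponents are those of \eqref{old}. Tao and Yang \cite[Theorem 1.1]{TY} recently proved that, for $V$ in a residual subset of $L^\infty(\T^N)$, every gap edge is simple and is attained at finitely many quasimomenta, with definite Hessian. Hence \emph{for generic potentials the range and both rates found in \cite{LRT} are optimal}. We use \cite{TY} only for this conclusion. Our last result shows that some condition on the edge is indispensable.

\begin{theorem}\label{th4}
\begin{itemize}
\item[$(i)$] Let $N=3$, or let $\alpha\notin[\frac2{N-1},N-2]$. Then the range of gap-bifurcation is exactly $p<p_1$ if and only if $b$ is nondegenerate.
\item[$(ii)$] For all other pairs $(N,\alpha)$ there is a smooth potential for which $b$ is degenerate and the range is nevertheless exactly $p<p_1$.
\item[$(iii)$] For all $N\ge3$ and $m\ge1$ there is a smooth potential such that, for every $\alpha$, the range consists exactly of the admissible $p<p_m$. For $m=6$, bifurcation occurs for every $\alpha$ and every admissible $p$.
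\end{itemize}
\end{theorem}

Several of our tools have a history. We eliminate $E^-$ by concavity, as in \cite{BJS}, and use the generalized Nehari constraint, as in \cite{SW}. Theorem \ref{th1} follows the multibump scheme of S\'er\'e \cite{Se} and Coti Zelati--Rabinowitz \cite{CZR}. Multibump solutions with convolution terms were constructed for twice differentiable functionals in \cite{A2} and, with prescribed mass, in \cite{Liu}; our argument needs only one derivative, so it includes $p<2$. Condition $(b)$ is related to the test function conditions of \cite{HKS,S} and to Weinstein's characterization of excitation thresholds on lattices \cite{W}. The potentials in Theorem \ref{th4} come from an auxiliary high contrast construction, which borrows from \cite{CdV,HL}.

Section 2 contains the variational and spectral preliminaries. Theorem \ref{th1} is proved in Section 3, Theorems \ref{th2} and \ref{th3} in Section 4, and Theorem \ref{th4} in Section 5. Section 6 collects some remarks. Our notation is as follows.
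\begin{itemize}
\item $|\cdot|_s$ is the norm of $L^s$, and $r=\frac{2Np}{N+\alpha}\in(2,\frac{2N}{N-2})$.
\item $c,C$ are positive constants; $f\asymp g$ means $cg\le f\le Cg$, and $f\sim g$ means $f/g\to1$.
\item $\tau=b-\lambda$, $E=H^1(\R^N)$, and $u=u^-+u^+$ with $u^\pm\in E^\pm$.
\end{itemize}

\section{The functional framework}

The splitting $E=E^-\oplus E^+$ is orthogonal for every $Q_\lambda$ and commutes with integer translations. For $\lambda\in[0,b)$, $v\in E^-$ and $w\in E^+$ we have, with constants independent of $\lambda$,
\begin{equation}\label{forms}
-Q_\lambda(v)\ge c\|v\|^2,\qquad Q_b(w)+|w|_2^2\asymp\|w\|^2,\qquad Q_\lambda(w)=Q_b(w)+\tau|w|_2^2\ge c\tau\|w\|^2 .
\end{equation}
Since $L$ has no eigenvalues \cite{Ku}, $Q_b>0$ on $E^+\setminus\{0\}$.

Put $G=J/(2p)$ and $[u]=J(u)^{1/(2p)}$. By \cite[Proposition 2.1]{MMV}, $[\,\cdot\,]$ is a norm, so $G$ is convex. The Hardy--Littlewood--Sobolev (HLS) inequality \cite[Theorem 4.3]{LL} shows that $G\in C^1(E)$, that $G$ and $G'$ are uniformly continuous on bounded sets, and that
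\begin{equation}\label{HLS}
[u]\le C|u|_r\le C\|u\|,\qquad|G'(u)v|\le[u]^{2p-1}[v].
\end{equation}
Every solution satisfies $Q_\lambda(u)=J(u)$ and $\Phi_\lambda(u)=\frac{p-1}{2p}J(u)$. We need a Brezis--Lieb splitting.

\begin{lemma}\label{BL}
If $u\in E$ and $w_n\wto0$ in $E$, then $G'(w_n)\wto0$,
\[
G'(u+w_n)-G'(w_n)\to G'(u)\ \text{ in }E^*,\qquad G(u+w_n)-G(w_n)\to G(u).
\]
\end{lemma}

\begin{proof}
Let $g(t)=|t|^{p-2}t$, so that $G'(u)=(I_\alpha*|u|^p)g(u)\in L^{r'}$. We have $w_n\to0$ in $L^r_{loc}$, and we may assume convergence almost everywhere. A continuous function $f$, positively homogeneous of degree $q>0$, satisfies $|f(s+t)-f(s)|\le\e|s|^q+C_\e|t|^q$. The argument of \cite{BLi} therefore gives
\[
|u+w_n|^p-|w_n|^p\to|u|^p\ \text{ in }L^{r/p},\qquad g(u+w_n)-g(w_n)\to g(u)\ \text{ in }L^{r/(p-1)}.
\]
By the HLS and H\"older inequalities, in $L^{r'}$,
\[
G'(u+w_n)-G'(w_n)-G'(u)=(I_\alpha*|w_n|^p)g(u)+(I_\alpha*|u|^p)g(w_n)+o(1).
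\]
The sequence $g(w_n)$ is bounded in $L^{r/(p-1)}$ and tends to zero locally. The same holds for $I_\alpha*|w_n|^p$ in $L^{2N/(N-\alpha)}$. Indeed, the contribution of $\{|y|<R\}$ to the convolution tends to zero by HLS, and the rest is $O(R^{-(N-\alpha)/2})$ on $\{|x|<R/2\}$ by H\"older's inequality. In each product above the other factor is fixed, so both products tend to zero in $L^{r'}$. In the same way $G'(w_n)v\to0$ for fixed $v$. The last assertion now follows from $2pG(u)=G'(u)u$.
\end{proof}

\subsection{Reduction to $E^+$}

In this subsection and in Section 3 we fix $\lambda\in(a,b)$, write $\Phi=\Phi_\lambda$, and use the equivalent Hilbert norm $\|u\|_\lambda^2=Q_\lambda(u^+)-Q_\lambda(u^-)$. For $w\in E^+$ the function $v\mapsto\Phi(w+v)$ is strongly concave on $E^-$. It has a unique maximizer $h(w)$, and
\begin{equation}\label{h}
\|h(w)-v\|_\lambda\le\big\|\Phi'(w+v)|_{E^-}\big\|_\lambda\qquad(v\in E^-).
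\end{equation}
Thus $h$ is continuous and $\|h(w)\|_\lambda\le C\|w\|_\lambda^{2p-1}$. Set
\[
\Psi(w)=\Phi(w+h(w)),\qquad\cN=\{w\in E^+\setminus\{0\}:\Psi'(w)w=0\}.
\]
Maximality shows that $\Psi(w+y)-\Psi(w)$ lies between the increments $\Phi(w+y+v)-\Phi(w+v)$ with $v=h(w)$ and $v=h(w+y)$. Hence $\Psi\in C^1(E^+)$ and $\Psi'(w)=\Phi'(w+h(w))|_{E^+}$. In particular $w\mapsto w+h(w)$ is a bijection from the critical points of $\Psi$ onto the solutions, and it commutes with integer translations.

\begin{lemma}\label{red}
\begin{itemize}
\item[$(i)$] If $w\in E^+$ and $w_n\wto0$ in $E^+$, then $\Psi'(w_n)\wto0$,
\[
\Psi(w+w_n)=\Psi(w)+\Psi(w_n)+o(1),\qquad\Psi'(w+w_n)=\Psi'(w)+\Psi'(w_n)+o(1).
\]
\item[$(ii)$] There is $\varrho_0>0$ such that $\Psi'(w)w\ge\frac12\|w\|_\lambda^2$ whenever $\|w\|_\lambda\le\varrho_0$.
\item[$(iii)$] If $w\ne0$, then $\Psi(sw)<0$ for large $s$. The ray $\{sw:s>0\}$ meets $\cN$ exactly once, at the strict maximum of $\Psi$ on the ray.
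\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ By Lemma \ref{BL}, a weak limit point $v$ of $h(w_n)$ satisfies $\Phi'(v)|_{E^-}=0$, so $v=h(0)=0$. Apply Lemma \ref{BL} to the sum of $w+h(w)$ and $w_n+h(w_n)\wto0$. By \eqref{h} we get $h(w+w_n)=h(w)+h(w_n)+o(1)$, and the claims follow.

$(ii)$ We have $\Psi'(w)w=\|w\|_\lambda^2-G'(w+h(w))w$, and the last term is $O(\|w\|_\lambda^{2p})$.

$(iii)$ Suppose $\Psi(s_nw)\ge0$ with $s_n\to\infty$. Then $v_n=h(s_nw)/s_n$ is bounded and $G(w+v_n)\to0$. A weak limit $v\in E^-$ gives $w+v=0$, which is impossible. Together with $(ii)$, this shows that $\Psi$ has a maximum on the ray, necessarily at a point of $\cN$.

Now let $w\in\cN$ and $z=w+h(w)$, so that $\Phi'(z)$ vanishes on $\R z\oplus E^-$. For $y=sz+v$, with $s\ge0$ and $v\in E^-$, we obtain from \eqref{HLS}
\[
Q_\lambda(y)=2sG'(z)y-s^2[z]^{2p}-\|v\|_\lambda^2\le[z]^{2p-2}[y]^2-\|v\|_\lambda^2 .
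\]
Hence $\Phi(y)\le\frac12[z]^{2p-2}[y]^2-\frac1{2p}[y]^{2p}-\frac12\|v\|_\lambda^2\le\frac{p-1}{2p}[z]^{2p}=\Phi(z)$. Equality forces $v=0$ and $s=1$. So $\Psi(sw)<\Psi(w)$ for $s\ne1$.
\end{proof}

\subsection{Bloch waves near the edge}

We recall the Floquet--Bloch representation \cite{Ku}. Each $u\in L^2(\R^N)$ can be written as
\[
u(x)=\int e^{ik\cdot x}u_k(x)\,dk,\qquad|u|_2^2=(2\pi)^N\int\|u_k\|_{L^2(\T^N)}^2\,dk,
\]
with $k$ in one period cell, and a function of $L$ acts on $u_k$ as the same function of $L(k)$. For $0<t\le1$ let $P_t$ be the spectral projection of $L$ for $[b,b+t]$, and let $\Omega_t=\{k:\cE(k)\le b+t\}$. Elliptic regularity gives $\|\phi\|_\infty\le C\|\phi\|_{L^2(\T^N)}$ on the spectral subspace of $L(k)$ for $[b,b+1]$, uniformly in $k$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Bern}
|P_tu|_\infty\le C|\Omega_t|^{1/2}|u|_2,
\end{equation}
where $|\Omega_t|$ is measured in one period cell. Lower bounds come from wave packets of Knapp type.

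\begin{lemma}\label{packet}
There are $R_0,c>0$ with the following property. Let $e_1,\dots,e_N$ be orthonormal, $R_j\ge R_0$, $t\le1$, and
\[
D=k_0+\{\xi:|\xi\cdot e_j|\le1/R_j\ \forall j\}\subset\Omega_t,\qquad D^*=\{x:|x\cdot e_j|\le R_j\ \forall j\}.
\]
Then there is $w\in E^+$ with $|w|_2=1$, $Q_b(w)\le t$ and
\[
J(w)\ge c\,|D^*|^{1-p}\int_{D^*}|x|^{\alpha-N}dx .
\]
\end{lemma}

\begin{proof}
We may take $k_0\in[-\pi,\pi]^N$. For $k\in D$ the spectral projection $\Pi_k$ of $L(k)$ for $[b,b+t]$ is nonzero, and the unit vectors of its range are uniformly bounded in $H^1(\T^N)$. So there is a fixed finite set of Fourier modes $\phi=e^{2\pi il\cdot x}$, $l\in\Z^N$, with $\sum_\phi\|\Pi_k\phi\|_{L^2}^2\ge\frac12$. One of these modes satisfies $\int_D\|\Pi_k\phi\|_{L^2}^2\,dk\ge c_1|D|$, with $c_1\in(0,1)$ fixed. Put
\[
u(x)=\int_De^{ik\cdot x}(\Pi_k\phi)(x)\,dk .
\]
Then $P_tu=u$ and $|u|_2^2\le C|D|$. Let $\eta=c_1/(2N)$. On $\eta D^*$ we have $|e^{i(k-k_0)\cdot x}-1|\le c_1/2$ for $k\in D$. Hence every lattice unit cube $Y\subset\eta D^*$ satisfies
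\[
\int_Y|u|\ge\Big|\int_Yu\,e^{-ik_0\cdot x}\,\bar\phi\Big|\ge\int_D\|\Pi_k\phi\|_{L^2}^2\,dk-\frac{c_1}2|D|\ge\frac{c_1}2|D|,
\]
and so $\int_Y|u|^p\ge c|D|^p$. If $R_0$ is large, these cubes cover $\frac\eta2D^*$. Summing over pairs of cubes,
\[
J(u)\ge c|D|^{2p}\int_{\frac\eta2D^*}\int_{\frac\eta2D^*}|x-y|^{\alpha-N}dx\,dy\ge c|D|^{2p}|D^*|\int_{D^*}|x|^{\alpha-N}dx .
\]
Since $|D||D^*|=4^N$, either $\operatorname{Re}u$ or $\operatorname{Im}u$, once normalized, has the required properties.
\end{proof}

\begin{lemma}\label{band}
For every $k_0\in\cM$ we have $\cE(k_0+\xi)\le b+C|\xi|^2$ for small $\xi$. If $b$ is degenerate, there are $k_0\in\cM$ and a unit vector $e$ such that
\[
\cE(k_0+se+\xi)\le b+C(s^4+|\xi|^2)\qquad\text{for small $s$ and $\xi$.}
\]
\end{lemma}

\begin{proof}
Represent $L(k_0+\xi)-b$, on the spectral subspace of its eigenvalues near $0$, in a smooth orthonormal frame. This gives a smooth Hermitian matrix $M(\xi)\ge0$ with $M(0)=0$ and least eigenvalue $\cE(k_0+\xi)-b$. Thus $M(\xi)=M_2(\xi)+O(|\xi|^3)$ with $M_2$ quadratic, and the first claim follows.

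If $b$ is degenerate, compactness yields $k_0\in\cM$ and $0\ne\xi_n\to0$ with $\cE(k_0+\xi_n)-b=o(|\xi_n|^2)$. Taking limits of $\xi_n/|\xi_n|$ and of unit eigenvectors, we find unit vectors $e,z$ with $\langle M_2(e)z,z\rangle=0$. The smooth function $f(\xi)=\langle M(\xi)z,z\rangle$ is nonnegative, $f(0)=0$, and $D^2f(0)e=0$. Therefore $f(se)=O(s^4)$ and $\nabla f(se)=O(s^2)$. It follows that
\[
\cE(k_0+se+\xi)-b\le f(se+\xi)\le C(s^4+s^2|\xi|+|\xi|^2).\qedhere
\]
\end{proof}

\section{Low energy solutions for $\lambda\in(a,b)$}

This section proves Theorem \ref{th1}.

\begin{lemma}\label{gs}
The level $c_\lambda$ is attained, and $c_\lambda=\inf_{\cN}\Psi=\inf_{w\ne0}\max_{s>0}\Psi(sw)>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{red} the two infima agree, and $\Psi$ has a mountain pass level $c'$ with $0<c'\le\inf_\cN\Psi\le c_\lambda$. The mountain pass theorem \cite{Wi} gives $z_n=w_n+h(w_n)$ with $\Phi(z_n)\to c'$ and $\Phi'(z_n)\to0$. Then
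\[
\tfrac{p-1}{2p}J(z_n)=c'+o(1)(1+\|z_n\|).
\]
Testing $\Phi'(z_n)$ with $z_n^+-z_n^-$ gives $\|z_n\|\le C(1+[z_n]^{2p-1})$. So $z_n$ is bounded and $\frac{p-1}{2p}J(z_n)\to c'$. In particular $|z_n|_r\not\to0$. By Lions' lemma \cite[Lemma 1.21]{Wi}, after integer translations a subsequence converges weakly to some $z\ne0$. By Lemma \ref{BL}, $z$ is a solution and $\Phi(z)=\frac{p-1}{2p}J(z)\le c'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $U\in E^+$ be a critical point of $\Psi$ at the level $c_\lambda$. Suppose first that $U$ is a limit of distinct critical points. These lie in infinitely many orbits, since distinct integer translates of one function converge weakly to zero. The theorem follows in this case.

Otherwise let $\bar B(y,\varrho)$ denote closed balls of $E^+$. Fix $\varrho<\min\{\varrho_0/3,\|U\|_\lambda\}$ so small that $U$ is the only critical point in $\mathcal B=\bar B(U,\varrho)$. Let $T_n$ be the translation by $(n,0,\dots,0)$, and put
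\[
z_n=U+T_nU,\qquad\mathcal B_n=\bar B(z_n,\varrho).
\]
We claim that $\mathcal B_n$ contains a critical point for all large $n$.

The claim implies the theorem. Indeed, $\Psi(z_n)\to2c_\lambda$ and $\Psi$ is Lipschitz on bounded sets, so these critical points have energy below $3c_\lambda$ if $\varrho$ is small. If infinitely many were translates of one function, the translation vectors would stay at bounded distance both from $0$ and from $(n,0,\dots,0)$, because $\varrho<\|U\|_\lambda$. This is impossible.

We use the following decomposition. If $u_n\in\mathcal B_n$, then along a subsequence $u_n\wto v_1\in\mathcal B$ and $T_{-n}u_n\wto v_2\in\mathcal B$. Put $w_n=u_n-v_1-T_nv_2$, so that $\|w_n\|_\lambda\le3\varrho$. Two applications of Lemma \ref{red}$(i)$ give
\begin{equation}\label{two}
\begin{aligned}
\Psi(u_n)&=\Psi(v_1)+\Psi(v_2)+\Psi(w_n)+o(1),\\
\Psi'(u_n)&=\Psi'(v_1)+T_n\Psi'(v_2)+\Psi'(w_n)+o(1).
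\end{aligned}
\end{equation}
Here $\Psi(w_n)\ge0$ by Lemma \ref{red}$(ii)$. Assume now that the claim fails for infinitely many $n$, and consider only such $n$.

\emph{Step 1: gradient bounds.} Since $\Psi'$ is weakly sequentially continuous, $\mu_n:=\inf_{\mathcal B_n}\|\Psi'\|_\lambda>0$. Moreover there is $\mu>0$ such that, for large $n$,
\[
\|\Psi'(u)\|_\lambda\ge\mu\qquad\text{if }\ \varrho/2\le\|u-z_n\|_\lambda\le\varrho .
\]
Otherwise we apply \eqref{two} to a sequence in these annuli with $\Psi'(u_n)\to0$. Then $v_1=v_2=U$ and $\Psi'(w_n)\to0$. Lemma \ref{red}$(ii)$ gives $u_n-z_n=w_n\to0$, a contradiction.

\emph{Step 2: a deformation.} Fix $\eta>0$ with $4\eta\|U\|_\lambda<\varrho$. Let $\Sigma=[1-\eta,1+\eta]^2$ and $\gamma_n(s)=s_1U+s_2T_nU$ for $s\in\Sigma$. Choose $\e>0$ with $5\e<\mu\varrho/4$ and $\Psi((1\pm\eta)U)\le c_\lambda-5\e$. By \eqref{two}, for large $n$,
\[
\Psi\circ\gamma_n\le2c_\lambda+\e\ \text{ on }\Sigma,\qquad\Psi\circ\gamma_n\le2c_\lambda-4\e\ \text{ on }\partial\Sigma .
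\]
Take a locally Lipschitz field $X$ near $\mathcal B_n$ with $\|X\|_\lambda\le1$ and $\Psi'X\ge\frac12\|\Psi'\|_\lambda$. Take also a Lipschitz function $\chi:\R\to[0,1]$, equal to $0$ below $2c_\lambda-4\e$ and to $1$ above $2c_\lambda-3\e$. Follow the flow $\dot u=-\chi(\Psi(u))X(u)$ from $\gamma_n(s)$.

Along a trajectory $\Psi$ drops by at most $5\e$, whereas crossing the annulus of Step 1 costs at least $\mu\varrho/4$. So the trajectories remain in $\mathcal B_n$. At time $8\e/\mu_n$ we obtain a continuous map $\tilde\gamma_n:\Sigma\to\mathcal B_n$ with
\begin{equation}\label{deform}
\tilde\gamma_n=\gamma_n\ \text{ on }\partial\Sigma,\qquad\Psi\circ\tilde\gamma_n\le2c_\lambda-3\e .
\end{equation}

\emph{Step 3: a weakly continuous constraint.} Since $\Psi\ge c_\lambda$ on $\cN$, the set $\{u\in\mathcal B:\Psi(u)\le c_\lambda-\e\}$ is the disjoint union of its two parts $\mathcal A^\pm$ on which $\pm\Psi'(u)u<0$. We have $(1\pm\eta)U\in\mathcal A^\pm$.

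Both parts are weakly closed. To see this, let $u_j\in\mathcal A^\pm$ and $u_j\wto u$. By Lemma \ref{red}$(i)$ and $(ii)$, uniformly for $t\in[0,1]$,
\[
\Psi(u+t(u_j-u))=\Psi(u)+\Psi(t(u_j-u))+o(1)\le\Psi(u)+\Psi(u_j-u)+o(1)=\Psi(u_j)+o(1).
\]
So $\Psi(u)\le c_\lambda-\e$, and for large $j$ the segment from $u$ to $u_j$ misses $\cN$. Hence $u\in\mathcal A^\pm$.

In the weak topology $\mathcal B$ is a compact metrizable space. Urysohn's lemma gives a weakly continuous $\varphi:\mathcal B\to[-1,1]$ with $\varphi=\pm1$ on $\mathcal A^\pm$. Thus $\varphi(u)=0$ implies $\Psi(u)>c_\lambda-\e$.

\emph{Step 4: conclusion.} On $\mathcal B_n$ define $\varphi_1(u)=\varphi(u-T_nU)$ and $\varphi_2(u)=\varphi(T_{-n}(u-U))$. By weak continuity, $\varphi_i\circ\gamma_n\to\pm1$ uniformly on the side $s_i=1\pm\eta$ of $\Sigma$. The Poincar\'e--Miranda theorem gives, for large $n$, a point $u_n\in\tilde\gamma_n(\Sigma)$ with $\varphi_1(u_n)=\varphi_2(u_n)=0$. Its weak limits in \eqref{two} satisfy $\varphi(v_1)=\varphi(v_2)=0$. Hence $\Psi(u_n)\ge2c_\lambda-2\e+o(1)$, contradicting \eqref{deform}.
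\end{proof}

\section{Bifurcation from zero when $\lambda\to b^-$}

From now on $\lambda\in[0,b)$ and constants do not depend on $\lambda$. We compare $c_\lambda$ with
\[
S(\tau)=\inf\{Q_b(w)+\tau|w|_2^2:\ w\in E^+,\ J(w)=1\}.
\]
Put $\delta_m=\frac{Np-N-\alpha}{2m}$. Then $0<\delta_m<p$, and $\delta_m<1$ if and only if $p<p_m$. Lemma \ref{packet}, applied to a cube of side $c\tau^{1/(2m)}$, gives $w$ with $|w|_2=1$, $Q_b(w)\le\tau$ and $J(w)\ge c\tau^{\delta_m}$. Hence, for small $\tau$,
\begin{equation}\label{Sup}
S(\tau)\le C\tau^{1-\delta_m/p}.
\end{equation}
This holds if $b$ has order $m$. By Lemma \ref{band} it holds with $m=1$ for every $V$. In particular $S(\tau)\to0$.

\begin{lemma}\label{level}
As $\lambda\to b^-$, we have $c_\lambda\sim\frac{p-1}{2p}S(\tau)^{p/(p-1)}$.
\end{lemma}

\begin{proof}
Let $w\in E^+$ with $J(w)=1$, and put $q=Q_\lambda(w)$. Since $\Psi\ge\Phi_\lambda$ on $E^+$, we have $\max_s\Psi(sw)\ge\frac{p-1}{2p}q^{p/(p-1)}$. Lemma \ref{gs} gives the lower bound.

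Conversely, let $v\in E^-$ and $\Phi_\lambda(sw+v)\ge0$. Then $[v]\le C\|v\|\le Cs\sqrt q$ by \eqref{forms}. For small $q$ it follows that
\[
\Phi_\lambda(sw+v)\le\frac{s^2}2q-\frac{s^{2p}}{2p}(1-C\sqrt q)^{2p}.
\]
Maximize in $s$ and let $q\to S(\tau)$.
\end{proof}

\begin{lemma}\label{small}
Let $u$ be a nontrivial solution. As $J(u)\to0$, uniformly in $\lambda\in[0,b)$,
\[
\|u^-\|^2=o(J(u)),\qquad J(u^+)\sim J(u)\sim Q_\lambda(u^+),\qquad\tau\|u\|^2\le CJ(u).
\]
\end{lemma}

\begin{proof}
Testing the equation with $u^-$ gives $c\|u^-\|^2\le-Q_\lambda(u^-)\le C[u]^{2p-1}\|u^-\|$. Thus $\|u^-\|\le C[u]^{2p-1}=o([u]^p)$ and $Q_\lambda(u^-)=o(J(u))$. The other claims follow from $Q_\lambda(u)=J(u)$, the triangle inequality for $[\,\cdot\,]$, and \eqref{forms}.
\end{proof}

For $u\in\cK_\lambda$ we have $J(u)\asymp c_\lambda\to0$. Therefore, for $\lambda$ near $b$,
\begin{equation}\label{Kup}
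\|u\|^2\le Cc_\lambda/\tau\qquad(u\in\cK_\lambda).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}]
Since $\cK_\lambda\neq\emptyset$, $(c)$ implies $(a)$.

Suppose \eqref{GN} holds. By Lemma \ref{small}, a nontrivial solution of small norm satisfies
\[
J(u)\le2J(u^+)\le CQ_b(u^+)\|u\|^{2p-2}\le CJ(u)\|u\|^{2p-2}.
\]
So $\|u\|\ge c$, and $(a)$ fails. This proves that $(a)$ implies $(b)$.

If $(b)$ holds, take $w_n\in E^+$ with $\|w_n\|=1$ and $\tau_n:=Q_b(w_n)=o(J(w_n))$. Then $\tau_n\to0$ and
\[
S(\tau_n)^p\le(2\tau_n)^p/J(w_n)=o(\tau_n^{p-1}).
\]
Lemma \ref{level} gives $c_{b-\tau_n}=o(\tau_n)$, and $(c)$ follows from \eqref{Kup}.

If $p<p_1$, then \eqref{Sup} gives $c_\lambda\le C\tau^{(p-\delta_1)/(p-1)}=o(\tau)$, so $(c)$ holds along every sequence.

It remains to show that \eqref{GN} for $p$ implies \eqref{GN} for every admissible $q>p$. We indicate the exponent in $J$ by a subscript. For $w\in E^+$, \eqref{Bern} gives
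\[
J_q(P_1w)\le|P_1w|_\infty^{2q-2p}J_p(P_1w)\le CQ_b(w)\|w\|^{2q-2}.
\]
Also $\|w-P_1w\|^2\le CQ_b(w)$ by \eqref{forms}, so $J_q(w-P_1w)$ obeys the same bound. The triangle inequality concludes the proof.
\end{proof}

\subsection{Edges of order $m$}

\begin{lemma}\label{dyadic}
Let $0<\delta<p$, and suppose that $[P_tw]\le Ct^{\delta/(2p)}|w|_2$ for $0<t\le1$ and $w\in E^+$. Then, for $0<\tau\le1$ and $w\in E^+$,
\begin{equation}\label{GNd}
S(\tau)\ge c\tau^{1-\delta/p},\qquad J(w)\le CQ_b(w)^\delta\|w\|^{2p-2\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t_j=\min\{2^j\tau,1\}$, stopping at the first $j$ with $t_j=1$. Split $w$ into the pieces $w_0=P_\tau w$, $w_j=(P_{t_j}-P_{t_{j-1}})w$ and $w-P_1w$. With $q=Q_b(w)+\tau|w|_2^2$ we have $t_j|w_j|_2^2\le2q$ and $\|w-P_1w\|^2\le Cq$. Hence
\[
[w]\le C\Big(1+\sum_jt_j^{\frac{\delta-p}{2p}}\Big)q^{1/2}\le C\tau^{\frac{\delta-p}{2p}}q^{1/2}.
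\]
This is the first inequality. For the second, choose $\tau=cQ_b(w)/\|w\|^2\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}$(i)$ and $(ii)$]
Write $\delta=\delta_m$, so that $\theta=\frac{p-\delta}{p-1}$. We have $|\Omega_t|\le Ct^{N/(2m)}$. By \eqref{HLS}, \eqref{Bern} and interpolation,
\[
[P_tw]\le C|P_tw|_r\le Ct^{\frac N{4m}(1-\frac2r)}|w|_2=Ct^{\delta/(2p)}|w|_2 .
\]
So \eqref{GNd} holds. With \eqref{Sup} and Lemma \ref{level} this gives $c_\lambda\asymp\tau^\theta$.

Let $u\in\cK_\lambda$. Then $\|u\|^2\le C\tau^{\theta-1}$ by \eqref{Kup}. Lemma \ref{small} and \eqref{GNd} give $J(u)\le CJ(u)^\delta\|u\|^{2p-2\delta}$. Since $J(u)\asymp\tau^\theta$,
\[
\|u\|^2\ge c\tau^{\theta(1-\delta)/(p-\delta)}=c\tau^{\theta-1}.
\]
This proves $(ii)$. If $p<p_m$, then $\theta>1$ and bifurcation occurs. If $p\ge p_m$, then $\delta\ge1$, so \eqref{GNd} implies \eqref{GN} and Theorem \ref{th2} excludes bifurcation.
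\end{proof}

\subsection{The leading coefficient}

Let $b$ be simple and nondegenerate, and write $\delta=\delta_1$. Let $k_1,\dots,k_d$ represent $\cM$ modulo $2\pi\Z^N$. Then $\cE(k_j+\xi)=b+q_j(\xi)+O(|\xi|^3)$ with positive definite quadratic forms $q_j$.

Let $\psi_j=e^{ik_j\cdot x}\phi_j$ be the corresponding Bloch waves, with $\|\phi_j\|_{L^2(\T^N)}=1$. We choose them so that $\bar\psi_j=\psi_{j'}$, where $k_{j'}\equiv-k_j$. On the real vector space $Z=\{z\in\mathbb C^d:z_{j'}=\bar z_j\}$ let $W(z)$ be the mean value of the uniformly almost periodic function $|\sum_jz_j\psi_j|^p$. Then $W^{1/p}$ is a norm. For $A\in H^1(\R^N;Z)$, with unitary Fourier transform $\hat A$, put
\[
Q_*(A)=\sum_j\int(q_j(\xi)+1)|\hat A_j(\xi)|^2d\xi,\qquad J_*(A)=\int\big(I_\alpha*W(A)\big)W(A),
\]
and
\begin{equation}\label{Sstar}
S_*=\inf\{Q_*(A):\ A\in H^1(\R^N;Z),\ J_*(A)=1\}.
\end{equation}
This number is positive by \eqref{HLS}.

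\begin{lemma}\label{hom}
As $\tau\to0$, we have $S(\tau)\sim S_*\tau^{1-\delta/p}$.
\end{lemma}

\begin{proof}
Let $\e=\sqrt\tau$. For small $\xi$ let $\phi_j(\xi,\cdot)$ be the normalized projection of $\phi_j$ onto the eigenspace of $L(k_j+\xi)$ for $\cE(k_j+\xi)$. By elliptic regularity it depends smoothly on $\xi$ in $L^\infty$. Fix $R>0$, and let $X_R$ be the set of $Z$-valued $A$ with $|A|_2\le1$ and $\operatorname{supp}\hat A\subset\{|\xi|\le R\}$. For $A\in X_R$ the function
\[
w_A(x)=\Big(\frac\e{2\pi}\Big)^{N/2}\sum_j\int\hat A_j(\xi)e^{i(k_j+\e\xi)\cdot x}\phi_j(\e\xi,x)\,d\xi
\]
is real, belongs to $E^+$, and has $|w_A|_2=|A|_2$. We claim that, uniformly on $X_R$,
\begin{equation}\label{wA}
Q_\lambda(w_A)=\tau\big(Q_*(A)+o(1)\big),\qquad J(w_A)=\tau^\delta\big(J_*(A)+o(1)\big).
\end{equation}
The first relation follows from the expansion of $\cE$.

For the second, compare $w_A$ with $\tilde w_A(x)=\e^{N/2}\sum_jA_j(\e x)\psi_j(x)$. The difference is $O(\e)$ in $L^2$ and $O(\e^{1+N/2})$ in $L^\infty$, so $[w_A-\tilde w_A]\le C\e\tau^{\delta/(2p)}$. By scaling,
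\[
J(\tilde w_A)=\tau^\delta\int(I_\alpha*F_\e)F_\e,\qquad F_\e(y)=\Big|\sum_jA_j(y)\psi_j(y/\e)\Big|^p .
\]
The elements of $X_R$ are uniformly bounded and uniformly Lipschitz. Both $F_\e$ and $F:=W(A)$ are bounded in $L^s\cap L^\infty$, where $s=\max\{1,2/p\}<\frac{2N}{N+\alpha}<2$.

Let $\chi\in C_c^\infty$ be even. The averages of $|\sum z_j\psi_j|^p$ over large cubes converge to $W(z)$, uniformly in the position of the cube and for bounded $z$. Freezing $\chi$ and $A$ on small cubes, we deduce that $|\chi*(F_\e-F)|_\infty\to0$, uniformly on $X_R$. By interpolation with $L^s$ the convergence also holds in $L^{s'}$. Hence
\[
\int(\chi*F_\e)F_\e-\int(\chi*F)F=\int\big(\chi*(F_\e-F)\big)(F_\e+F)\to0 .
\]
Define $q\in(\frac N{N-\alpha},\infty]$ by $\frac1q=2-\frac2s$. We can choose $\chi$ so that $I_\alpha-\chi$ is arbitrarily small in $L^1+L^q$. Young's inequality then completes the proof of \eqref{wA}.

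Functions with compactly supported Fourier transform are dense in $H^1(\R^N;Z)$. So \eqref{wA} gives $S(\tau)\le(S_*+o(1))\tau^{1-\delta/p}$.

Conversely, let $w\in E^+$ with $Q_\lambda(w)=\tau$, and fix $M>1$. For small $\tau$ we have $P_{M\tau}w=w_A$ with $A\in X_R$, where $R$ depends only on $M$. By \eqref{wA}, $Q_*(A)\le1+o(1)$ and $[w_A]\le(S_*^{-1/2}+o(1))\tau^{\delta/(2p)}$. The remainder $v=w-w_A$ satisfies $Q_b(v)+M\tau|v|_2^2\le2\tau$. So \eqref{GNd}, with $M\tau$ in place of $\tau$, gives
\[
[v]\le CM^{\frac{\delta-p}{2p}}\tau^{\delta/(2p)}.
\]
Let $\tau\to0$ and then $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}$(iii)$]
The formula for the energy follows from Lemmas \ref{level} and \ref{hom}. Let $u$ be a least energy solution. By Lemmas \ref{level} and \ref{small}, $S(\tau)[u^+]^2\sim J(u)\sim Q_\lambda(u^+)$. For fixed $s>0$,
\[
Q_\lambda(u^+)+(s-1)\tau|u^+|_2^2\ge S(s\tau)[u^+]^2=\big(s^{1-\delta/p}+o(1)\big)J(u).
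\]
Letting $\tau\to0$ and then $s\to1^\pm$, we get $\tau|u^+|_2^2\sim(1-\frac\delta p)J(u)=2\theta c_\lambda$. Finally $|u^-|_2^2=o(c_\lambda)$ by Lemma \ref{small}.
\end{proof}

\section{The case of a degenerate edge}

We now prove Theorem \ref{th4}.

\begin{proof}[Proof of Theorem \ref{th4}$(i)$]
By Theorem \ref{th3} it suffices to show that \eqref{GN} fails for $p=p_1$ when $b$ is degenerate. By Lemma \ref{band}, for large $R$ we may apply Lemma \ref{packet} with $e_1=e$, $R_1=R^{1/2}$, $R_2=\dots=R_N=R$ and $t=CR^{-2}$. We obtain $w\in E^+$ with $\|w\|\le C$, $Q_b(w)\le CR^{-2}$ and
\[
J(w)\ge cR^{-(N-\frac12)(p-1)}\,R^{1/2}\int_{R^{1/2}}^Rs^{\alpha-2}\,ds .
\]
Since $p-1=\frac{2+\alpha}N$,
\[
\frac{J(w)}{Q_b(w)}\ge c
\begin{cases}
R^{\frac{\alpha+2-N}{2N}}&\text{if }\alpha>1,\\[2pt]
R^{\frac{3-N}{2N}}\log R&\text{if }\alpha=1,\\[2pt]
R^{\frac{2-(N-1)\alpha}{2N}}&\text{if }\alpha<1.
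\end{cases}
\]
The right hand side is unbounded if $\alpha>N-2$, if $\alpha<\frac2{N-1}$, or if $N=3$ and $\alpha=1$.
\end{proof}

The remaining parts require examples, which the following auxiliary result supplies.

\begin{proposition}\label{ex}
Let $m_1,\dots,m_N$ be positive integers and $k_0=(\pi,\dots,\pi)$. There is a smooth potential satisfying $(V_1)$--$(V_2)$ for which
\[
\cE(k_0+\xi)-b\asymp\sum_j\xi_j^{2m_j},\qquad\xi\in[-\pi,\pi]^N .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a model band.} Let $m=\max m_j$, $F=\{n\in\Z^N:\sum|n_j|\le2m\}$, and
\[
g(k)=\sum_j(1+\cos k_j)^{m_j}+\Big(\sum_j(1+\cos k_j)\Big)^{2m}.
\]
The Fourier coefficients of $g$ are positive on $F$ and vanish elsewhere. On $[-\pi,\pi]^N$ we have $g(k_0+\xi)\asymp\sum\xi_j^{2m_j}\ge c|\xi|^{2m}$.

Let $\mathcal P$ be the space of real even polynomials of degree at most $2m$ that vanish at $0$. If $f$ is real, smooth, even and $2\pi\Z^N$-periodic, the Taylor polynomial of degree $2m$ of $f(k_0+\xi)-f(k_0)$ belongs to $\mathcal P$. We denote it by $\mathcal Tf$. The products $\prod_j\sin^{\beta_j}k_j$, with $|\beta|$ even and $2\le|\beta|\le2m$, have frequencies in $F$, and $\mathcal T$ maps them to a basis of $\mathcal P$. So their span contains functions $g_t$, linear in $t\in\mathcal P$, with $\mathcal Tg_t=t$.

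Fix a closed ball $\mathcal P_0\subset\mathcal P$, centred at $0$, so small that for $t\in\mathcal P_0$
\[
f_t(k):=1+g(k)+g_t(k)=\sum_{n\in F}\gamma_n(t)e^{ik\cdot n}\quad\text{satisfies}\quad f_t\ge\tfrac12,\quad\gamma_n(t)>0 .
\]
All estimates below are uniform in $t\in\mathcal P_0$ and in $k$.

\emph{Step 2: a periodic weight.} Take two open balls $O_1,O_2$ of the same volume $v$, with disjoint closures inside $(0,1)^N$. Call their integer translates \emph{rooms}, and let $\mathcal R$ be the union of the rooms.

For $n\in F$ join $O_1$ to $O_2+n$ by a smooth arc which crosses each of the two spheres once, transversally, and avoids the closures of the other rooms. Since $N\ge3$, general position allows us to make the projections of these arcs to $\T^N$ embedded and pairwise disjoint. Let $D_n$ be a thin tubular neighbourhood of the $n$th arc. We may assume that the \emph{tubes} $D_n+l$, $l\in\Z^N$, have disjoint closures and that $D_n$ meets no room but $O_1$ and $O_2+n$. We may also assume that $D_n$, and the union $\mathcal U$ of all rooms and tubes, are Lipschitz open sets. Let
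\[
\kappa_n=\min\Big\{\int_{D_n}|\nabla\varphi|^2:\ \varphi=0\text{ on }D_n\cap O_1,\ \varphi=1\text{ on }D_n\cap(O_2+n)\Big\}>0,
\]
with minimizer $\varphi_n$.

Define $\vartheta_1$ on $\mathcal U$ to be $1$ on $O_1$, $1-\varphi_n$ on each $D_n$, and $0$ elsewhere. Define $\vartheta_2$ to be $1$ on $O_2$, $\varphi_n(\cdot+n)$ on each $D_n-n$, and $0$ elsewhere. Extend both to compactly supported functions in $H^1(\R^N)$.

Given a small $\e>0$, choose smooth periodic functions $\chi,\chi_n$ with values in $[0,1]$, equal to $1$ on $\mathcal R$ and on $D_n+\Z^N$ respectively. We require that they agree with the indicator functions of these sets outside a periodic set $\Gamma$ so small that
\[
|\Gamma\cap(0,1)^N|^{2/N}\le\e^2,\qquad\int_\Gamma\big(|\nabla\vartheta_1|^2+|\nabla\vartheta_2|^2\big)\le\e^2 .
\]
Put
\[
\omega=\chi+\e\sum_{n\in F}\frac{v\gamma_n(t)}{\kappa_n}\chi_n+\e^2 .
\]
On functions with $u(x+l)=e^{ik\cdot l}u(x)$ for $l\in\Z^N$, consider
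\[
q(u)=\frac1\e\int_{\T^N}\omega|\nabla u|^2,\qquad\|u\|_\omega^2=\int_{\T^N}\omega|u|^2,
\]
and let $\mu_1(k)\le\mu_2(k)\le\cdots$ be the eigenvalues of $q$ with respect to $\|\cdot\|_\omega^2$. The substitution $u\mapsto\sqrt\omega\,u$ shows that the $\e\mu_j$ are the band functions of the smooth potential $\Delta\sqrt\omega/\sqrt\omega$.

\emph{Step 3: the eigenvalues as $\e\to0$.} Let $y=(y_1,y_2)$ be the means of $u$ on $O_1$ and $O_2$. Note that $q(u)$ controls $\e^{-1}\int_{O_i}|\nabla u|^2$, $\int_{D_n}|\nabla u|^2$ and $\e\int_{\T^N}|\nabla u|^2$. We use Poincar\'e's inequality on $D_n$ and on $(0,1)^N$, both of which meet $O_1$, and the H\"older and Sobolev inequalities on $\Gamma$. They give
\begin{equation}\label{P}
\frac1\e\int_{\T^N\setminus\mathcal R}\omega|u|^2\le C\big(q(u)+\|u\|_\omega^2\big).
\end{equation}
Moreover $\|u-y_i\|_{H^1(O_i)}^2\le C\e q(u)$. Hence
\begin{equation}\label{mass}
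\big|\,\|u\|_\omega^2-v|y|^2\big|\le C\e\big(q(u)+\|u\|_\omega^2\big).
\end{equation}
The limiting form is
\[
q_0(y)=\sum_{n\in F}\gamma_n(t)|y_1-e^{ik\cdot n}y_2|^2=f_t(0)|y|^2-2f_t(k)\operatorname{Re}(\bar y_1y_2),
\]
with eigenvalues $f_t(0)\mp f_t(k)$. Subtracting from $u$ a function of $H^1$ norm at most $C\sqrt{\e q(u)}$, we can make it equal to $y_1$ on $O_1$ and to $e^{ik\cdot n}y_2$ on $O_2+n$. The definition of $\kappa_n$ then gives
\begin{equation}\label{low}
vq_0(y)\le(1+C\sqrt\e)\,q(u).
\end{equation}
In the other direction, given $y\in\mathbb C^2$, the function $u=\sum_le^{ik\cdot l}(y_1\vartheta_1+y_2\vartheta_2)(\cdot-l)$ is constant on each room and equals $y_1+(e^{ik\cdot n}y_2-y_1)\varphi_n$ on $D_n$. So
\[
q(u)\le vq_0(y)+C\e|y|^2,\qquad\|u\|_\omega^2\ge v|y|^2 .
\]
By the min-max principle these test functions bound $\mu_1$ and $\mu_2$ from above. Estimates \eqref{mass} and \eqref{low}, on the spans of the first one or two eigenfunctions, give the matching lower bounds. Finally \eqref{mass}, on the subspace $y=0$, bounds $\mu_3$ from below. Thus
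\begin{equation}\label{mu}
\mu_1=f_t(0)-f_t+O(\sqrt\e),\qquad\mu_2=f_t(0)+f_t+O(\sqrt\e),\qquad\mu_3\ge c/\e .
\end{equation}

\emph{Step 4: convergence of derivatives.} Choose a smooth map $\psi:\R^N\to\R^N$, constant on each room, with $\psi(x+l)=\psi(x)+l$. Multiplication by $e^{i\zeta\cdot\psi}$ transports the problem at $k+\zeta$ to the function space at $k$. It preserves $\|\cdot\|_\omega$ and adds to $q$ a form which is polynomial in $\zeta$.

Since $\nabla\psi=0$ on $\mathcal R$, \eqref{P} bounds this added form by $C|\zeta|(q(u)+\|u\|_\omega^2)$ for complex $|\zeta|\le1$, with $C$ independent of $\e$. By \eqref{mu}, $\mu_2$ is bounded and at distance at least $\frac12$ from the other eigenvalues. Analytic perturbation theory for forms \cite[Chapter VII, \S4]{Ka} therefore extends $\mu_2$ holomorphically to a complex ball about $k$, with radius and bound independent of $\e$, $t$ and $k$. Together with \eqref{mu}, this shows that
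\[
\rho_t:=\mu_2-f_t(0)-f_t\to0\quad\text{in }C^{2m+1}\text{ as }\e\to0,
\]
uniformly in $t$. It also shows that $\rho_t$ depends continuously on $t$ in $C^{2m+1}$.

\emph{Step 5: choice of $t$.} The function $\rho_t$ is real, even and periodic. For small $\e$ the map $t\mapsto-\mathcal T\rho_t$ sends $\mathcal P_0$ into itself. Brouwer's theorem gives a fixed point $t$, and $t\to0$ as $\e\to0$. For this $t$ we have $\mathcal T(\mu_2-g)=0$, and the derivatives of order $2m+1$ of $\mu_2-g$ are $o(1)$. Hence, on $[-\pi,\pi]^N$ and for small $\e$,
\[
|\mu_2(k_0+\xi)-\mu_2(k_0)-g(k_0+\xi)|\le o(1)|\xi|^{2m+1}\le\tfrac12g(k_0+\xi).
\]
By \eqref{mu}, $\max\mu_1<f_t(0)<\min\mu_2$. So $V=\Delta\sqrt\omega/\sqrt\omega-\e f_t(0)$ has the required properties, with $\nu=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}$(iii)$]
Take $m_1=\dots=m_N=m$ in Proposition \ref{ex} and apply Theorem \ref{th3}. The inequality $p_m\ge\frac{N+\alpha}{N-2}$ is equivalent to $m\ge\frac{N+\alpha}{N-2}$. It holds for $m=6$, because $\frac{N+\alpha}{N-2}<\frac{2N}{N-2}\le6$.
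\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}$(ii)$]
Now $N\ge4$ and $\frac2{N-1}\le\alpha\le N-2$. Take $m_1=2$ and $m_2=\dots=m_N=1$ in Proposition \ref{ex}, so that $b$ is degenerate. Let $p=p_1\le2$. By Theorem \ref{th2} and Lemma \ref{dyadic} with $\delta=1$, it suffices to prove that
\begin{equation}\label{goal}
J(P_tw)\le Ct|w|_2^{2p}\qquad(0<t\le1).
\end{equation}
Write $x=(x_1,x')$, and let $\|\cdot\|_{2,s}$ be the norm of $L^2_{x_1}L^s_{x'}$. Put
\[
\beta=2-p\in[0,1),\qquad\frac1q=\beta+\frac2{N-1},\qquad\frac1s=\frac12-\frac1{p(N-1)}.
\]
Then $\frac{N-1}q=N-\alpha-\beta$ and $\frac{2p}s+\frac1q=2$. The condition $\alpha\ge\frac2{N-1}$ says exactly that $q\ge1$.

If $\beta>0$, then $\|I_\alpha(x_1,\cdot)\|_{L^q(\R^{N-1})}=C|x_1|^{-\beta}$. Young's inequality in $x'$, followed by the HLS inequality in $x_1$, gives
\begin{equation}\label{mixed}
J(u)\le C\|u\|_{2,s}^{2p}.
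\end{equation}
If $\beta=0$, then $I_\alpha(x)\le C|x'|^{-2}$, and \eqref{mixed} follows from the HLS inequality in $\R^{N-1}$.

Let $u=P_tw$. Its Bloch components $u_k$ vanish unless $|k'-k_0'|\le Ct^{1/2}$. Since $V$ is smooth, they satisfy $\|u_k\|_{H^N(\T^N)}\le C\|u_k\|_{L^2(\T^N)}$. Plancherel's theorem in $k_1$ and the Sobolev embedding on $\T^{N-1}$ give, for fixed $k'$,
\[
\Big\|\int e^{ik\cdot x}u_k\,dk_1\Big\|_{2,\infty}^2\le C\int\|u_k\|_{L^2(\T^N)}^2\,dk_1 .
\]
Integrating the norms in $k'$ and using the Cauchy--Schwarz inequality, we find $\|u\|_{2,\infty}\le Ct^{(N-1)/4}|w|_2$. By interpolation, $\|u\|_{2,s}\le Ct^{1/(2p)}|w|_2$. With \eqref{mixed} this proves \eqref{goal}.
\end{proof}

\section{Final remarks}

At an edge of order $m$, Theorem \ref{th3} gives a trichotomy for the solutions in $\cK_\lambda$ as $\lambda\to b^-$. Their norms tend to zero if $p<p_m$, stay between two positive constants if $p=p_m$, and tend to infinity if $p>p_m$. Their energy tends to zero in all three cases. In particular, for generic $V$ and $p>p_1$, the edge $b$ is a point of bifurcation \emph{from infinity}. This case has to be added to the discussion in \cite[Section 6]{LRT}.

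For the Choquard--Pekar kernel, $N=3$ and $\alpha=2$, the admissible exponents are $\frac53<p<5$. The range of bifurcation is $\frac53<p<\frac73$ exactly when the edge is nondegenerate. At every degenerate edge the packets of Section 5 violate \eqref{GN} for all $p<\frac{12}5$, and for suitable potentials the range is the whole admissible interval.

Two questions are not settled here. For an arbitrary degenerate edge, Theorem \ref{th2} characterizes the interval of bifurcation, but we have no formula for its right endpoint in terms of $\cE$. We also do not know whether the bifurcating solutions can be joined into continuous branches.

\begin{thebibliography}{99}
\small

\bibitem{A1} N. Ackermann, \emph{On a periodic Schr\"odinger equation with nonlocal superlinear part}, Math. Z. \textbf{248} (2004), 423--443.

\bibitem{A2} N. Ackermann, \emph{A nonlinear superposition principle and multibump solutions of periodic Schr\"odinger equations}, J. Funct. Anal. \textbf{234} (2006), 277--320.

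\bibitem{BLi} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{BJS} B. Buffoni, L. Jeanjean and C. A. Stuart, \emph{Existence of a nontrivial solution to a strongly indefinite semilinear equation}, Proc. Amer. Math. Soc. \textbf{119} (1993), 179--186.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Construction de laplaciens dont une partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup. \textbf{20} (1987), 599--615.

\bibitem{CZR} V. Coti Zelati and P. H. Rabinowitz, \emph{Homoclinic type solutions for a semilinear elliptic PDE on $\R^n$}, Comm. Pure Appl. Math. \textbf{45} (1992), 1217--1269.

\bibitem{HKS} H.-P. Heinz, T. K\"upper and C. A. Stuart, \emph{Existence and bifurcation of solutions for nonlinear perturbations of the periodic Schr\"odinger equation}, J. Differential Equations \textbf{100} (1992), 341--354.

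\bibitem{HL} R. Hempel and K. Lienau, \emph{Spectral properties of periodic media in the large coupling limit}, Comm. Partial Differential Equations \textbf{25} (2000), 1445--1470.

\bibitem{IW} B. Ilan and M. I. Weinstein, \emph{Band-edge solitons, nonlinear Schr\"odinger/Gross--Pitaevskii equations, and effective media}, Multiscale Model. Simul. \textbf{8} (2010), 1055--1101.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Ku} P. Kuchment, \emph{An overview of periodic elliptic operators}, Bull. Amer. Math. Soc. \textbf{53} (2016), 343--414.

\bibitem{KS} T. K\"upper and C. A. Stuart, \emph{Necessary and sufficient conditions for gap-bifurcation}, Nonlinear Anal. \textbf{18} (1992), 893--903.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{Liu} Q. Liu, \emph{Infinitely many multibump normalized solutions of the Choquard equation with a periodic potential}, arXiv:2612.07651.

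\bibitem{LRT} H. Luo, B. Ruf and C. Tarsi, \emph{Bifurcation into spectral gaps for strongly indefinite Choquard equations}, arXiv:2205.02542.

\bibitem{MMV} C. Mercuri, V. Moroz and J. Van Schaftingen, \emph{Groundstates and radial solutions to nonlinear Schr\"odinger--Poisson--Slater equations at the critical frequency}, Calc. Var. Partial Differential Equations \textbf{55} (2016), Art. 146.

\bibitem{MS} V. Moroz and J. Van Schaftingen, \emph{A guide to the Choquard equation}, J. Fixed Point Theory Appl. \textbf{19} (2017), 773--813.

\bibitem{QRT} D. Qin, V. D. R\u{a}dulescu and X. Tang, \emph{Ground states and geometrically distinct solutions for periodic Choquard--Pekar equations}, J. Differential Equations \textbf{275} (2021), 652--683.

\bibitem{Se} \'E. S\'er\'e, \emph{Existence of infinitely many homoclinic orbits in Hamiltonian systems}, Math. Z. \textbf{209} (1992), 27--42.

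\bibitem{S} C. A. Stuart, \emph{Bifurcation into spectral gaps}, Bull. Belg. Math. Soc., supplement, 1995.

\bibitem{SW} A. Szulkin and T. Weth, \emph{Ground state solutions for some indefinite variational problems}, J. Funct. Anal. \textbf{257} (2009), 3802--3822.

\bibitem{TY} Z. Tao and M. Yang, \emph{Band edges of periodic Schr\"odinger operators are generically isolated and nondegenerate}, arXiv:2608.30189.

\bibitem{T} C. Troestler, \emph{Bifurcation into spectral gaps for a noncompact semilinear Schr\"odinger equation with nonconvex potential}, arXiv:1207.1052.

\bibitem{W} M. I. Weinstein, \emph{Excitation thresholds for nonlinear localized modes on lattices}, Nonlinearity \textbf{12} (1999), 673--691.

\bibitem{Wi} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, 1996.

\end{thebibliography}
\end{document}
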